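\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{teo}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{ex}[prop]{Example}

\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\hd}{\mathbin{\nabla}}
\newcommand{\pa}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ord}{ord}

\title[Real modules with double Drinfeld roots]{Reachability of real modules with double Drinfeld roots by $Q$-systems}
\author{Claude}
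\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2010, Hernandez--Leclerc conjectured that the real simple modules of a quantum loop algebra are exactly the cluster monomials. Qin and Kashiwara--Kim--Oh--Park proved that cluster monomials are real simple modules, and the converse is open. We prove the converse, in all Dynkin types and at all levels, for every module whose Drinfeld polynomials have at most double roots. More generally, we reduce the question for an arbitrary real module to the part of its highest weight lying between the first and the last root of multiplicity at least three. The proof shows that an $R$-matrix with a double pole gives rise to a $Q$-system of type $A$ inside the cluster algebra. We then reach the given module by running this $Q$-system backwards.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

One of the purposes of Fomin--Zelevinsky's cluster algebras is to describe the multiplicative structure of canonical bases. Iterated mutation produces a supply of distinguished elements, the \emph{cluster monomials}, and one hopes that these are exactly the basis elements whose square is again a basis element.

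In 2010, Hernandez and Leclerc \cite{HL10} turned this hope into a conjecture on the finite-dimensional modules of the quantum loop algebra $U_q(L\mathfrak g)$ of a complex simple Lie algebra $\mathfrak g$. A simple module $L$ is \emph{real} if $L\otimes L$ is simple. They predicted that, in certain monoidal subcategories whose Grothendieck rings are cluster algebras, the real modules are exactly the cluster monomials (see also \cite{HL16} and \cite[Conj.~5.7]{HL21}). Their subcategories belong to the family of categories $\C^{[a,b]}$ later introduced by Kashiwara--Kim--Oh--Park. One half of the conjecture is now a theorem: cluster monomials are real modules, by Qin \cite{Qin} for Hernandez--Leclerc's categories in simply-laced type and by \cite{KKOP2} for all the $\C^{[a,b]}$. The exchange matrices of the seeds used in \cite{KKOP2} were determined by Contu \cite{Contu}, using additive categorification.

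The other half asks whether every real module can be reached by mutations. It holds at level one \cite{HL10,Nak}. It has also been verified for explicit families, such as Kirillov--Reshetikhin modules \cite{HL16}, prime snake modules \cite{DLL} and the modules studied by Brito--Chari \cite{BC}. Lapid--M\'inguez \cite{LM} classified the real modules of type $A$ under a regularity hypothesis which forbids multiple Drinfeld roots. Recently, Sakamoto \cite{Sak} showed that each maximal commuting family of real prime modules is a monoidal seed, and he proved the conjecture when the cluster algebra is of acyclic type. In general, it is not known whether these seeds are mutation equivalent to the initial one.

In this paper we put no restriction on the cluster algebra, and we bound only the multiplicities of the Drinfeld roots.

\begin{teo}\label{teo_intro}
Let $\mathfrak g$ be any complex simple Lie algebra and let $\C^{[a,b]}$ be the category defined by an adapted reduced expression and a possibly infinite interval. Let $L$ be a real module in $\C^{[a,b]}$ whose Drinfeld polynomials have no root of multiplicity greater than two. Then $L$ is a cluster monomial.
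\end{teo}

The number and the position of the roots are arbitrary. Theorem~\ref{teo_core} is more precise: it allows any reduced expression, and it says that a real module is a cluster monomial if and only if its \emph{core} is. The core is the part of the module between the first and the last root of multiplicity at least three. We do not prove the conjecture for arbitrary cores, so the full conjecture remains open. Remark~\ref{rem_triple} explains where our method stops.

We remove the roots one at a time. To describe one step, write $M\hd N$ for the head of $M\otimes N$, and $\dd(M,N)$ for the sum of the pole orders of the two normalized $R$-matrices of $M$ and $N$.

\begin{teo}\label{teo_double}
Let $L$ be a real module and $V$ a cluster monomial with $\dd(L,V)\le 2$. If $L\hd V^{\otimes 2}$ is a cluster monomial, then so is $L$.
\end{teo}

For $\dd(L,V)\le1$, this follows quickly from known results. For $\dd(L,V)=2$, the intermediate module $E=L\hd V$ need not be real, and we have to go around it. We show that the modules $X_0=V$, $X_{n+1}=E\hd X_n$ are all cluster monomials, and that so are their non-zero Hankel determinants for large $n$. As the cluster algebra has finite rank, these determinants vanish beyond some size $r$. They therefore solve a finite $Q$-system, which can be continued to negative $n$ after inverting a single cluster monomial $Z$. The term of index $-1$ turns out to be dual to $L$, up to a power of $Z$. Finally, an asymptotic estimate gives $\dd(L,Z)\le1$, whatever the value of $r$, and we are back to a simple pole.

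Several of our tools come from elsewhere. The calculus of $R$-matrix invariants is that of \cite{KKKO15,KKOP1,KKOPpbw}. The description of $g$-vectors by heads is due to Kashiwara--Kim \cite{KK}, and its relation with Poisson brackets was studied by Cao \cite{Cao}. The completion theorem we use is Cao--Li's \cite{CL}. The bracket on the $X_n$ is a form of the Atiyah--Hitchin bracket on moments \cite{FG,GSV}, and the link between Hankel determinants, $Q$-systems and mutations was found in \cite{Ked,DFK}. The sequence $(X_n)$ imitates the real root vectors of $U_q(\widehat{\mathfrak{sl}}_2)$. What we add is that a double pole forces this structure to appear in the ambient cluster algebra, and that it yields reachability.

The sections are organized as follows:
\begin{itemize}
\item Section 2 collects the facts we need on $R$-matrices and cuspidal modules;
\item Section 3 recalls the cluster structures and gives several ways of recognizing cluster monomials;
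\item Section 4 computes Poisson brackets of Hankel determinants;
\item Section 5 constructs the $Q$-system and continues it backwards;
\item Section 6 contains the proofs of the main theorems and two examples.
\end{itemize}

\section{Real modules of quantum loop algebras}

Let $\mathfrak g$ be a complex simple Lie algebra and $q$ an indeterminate. We write $\C=\C_{\mathfrak g}^{\Z}$ for Hernandez--Leclerc's category of finite-dimensional $U_q(L\mathfrak g)$-modules, denoted by $\C^0_{\mathfrak g}$ in \cite{KKOP2}. Its simple objects are indexed by the monomials in variables $Y_{i,p}$. The exponent of $Y_{i,p}$ is the multiplicity of $q^{-p}$ as a root of the $i$th Drinfeld polynomial. The category $\C$ is rigid, with right duality functor $\D$, and its Grothendieck ring is commutative.

We identify isomorphic modules and write $M^n$ for $M^{\otimes n}$. Two simple modules \emph{commute} if their tensor product is simple. By definition, real modules are simple.

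\subsection{Invariants of $R$-matrices}
For simple modules $M$ and $N$, let $\Lambda(M,N)$ be the integer defined in \cite[Def.~3.6]{KKOP1}. We set
\[
\pa MN=\tfrac12\Lambda(M,N),\qquad \dd(M,N)=\pa MN+\pa NM .
\]

\begin{prop}[{\cite[\S3]{KKKO15}, \cite[\S\S3--4]{KKOP1}, \cite[\S2]{KKOPpbw}}]\label{prop_R}
Let $M,N,X$ be simple modules and let $A,B$ be real modules.
\begin{itemize}
\item[(R1)] The number $\dd(M,N)$ is a non-negative integer. The modules $M\otimes A$ and $A\otimes M$ have simple heads $M\hd A$ and $A\hd M$. We have $\dd(M,A)=0$ if and only if $M$ and $A$ commute. If $\dd(M,A)=1$, then $[M][A]=[M\hd A]+[A\hd M]$.
\item[(R2)] If $S$ is a simple subquotient of $M\otimes N$, then
\[
\pa SX\le\pa MX+\pa NX,\qquad \pa XS\le\pa XM+\pa XN ,
\]
with equalities if $S=M\otimes N$.
\item[(R3)] If $A$ and $B$ commute, then
\[
\pa{M\hd A}B=\pa MB+\pa AB,\qquad \pa B{A\hd M}=\pa BA+\pa BM .
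\]
\item[(R4)] Both $\dd(M\hd A,A)$ and $\dd(A\hd M,A)$ are at most $\max(0,\dd(M,A)-1)$.
\item[(R5)] If $A\hd B$ commutes with $A$ or with $B$, then it is real.
\item[(R6)] We have $\pa MN=\pa N{\D M}=\pa{\D^{-1}N}M$ and
\[
(A\hd M)\hd\D A=M=\D^{-1}A\hd(M\hd A).
\]
\end{itemize}
\end{prop}

In particular $\pa AA=0$, and $M$ is determined by $M\hd A$. If $A$ and $B$ commute, then $A\otimes B$ is real, so $M\otimes A\otimes B$ has a simple head. This gives
\begin{equation}\label{eq_assoc}
(M\hd A)\hd B=M\hd(A\otimes B)=(M\hd B)\hd A .
\end{equation}

\subsection{Cuspidal modules}
Fix a $Q$-datum for $\mathfrak g$ and a reduced expression, of length $l_0$, of the longest element of the associated simply-laced Weyl group. They determine a sequence $(S_k)_{k\in\Z}$ of real modules with $S_{k+l_0}=\D S_k$, the \emph{affine cuspidal modules}. For an interval $I\subseteq\Z$, let $\C^I$ be the monoidal Serre subcategory generated by the $S_k$ with $k\in I$. We refer to \cite[\S\S2--3]{Contu} for a summary of these constructions.

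\begin{prop}[{\cite[\S\S5--6]{KKOPpbw}}]\label{prop_PBW}\mbox{}
\begin{itemize}
\item[(i)] For each finitely supported family $\mathbf m=(m_k)_{k\in I}$ of non-negative integers, the tensor product of the $S_k^{m_k}$, in decreasing order of $k$, has a simple head $L(\mathbf m)$. This parametrizes the simple objects of $\C^I$.
\item[(ii)] The Grothendieck ring $\A_I$ of $\C^I$ is the polynomial ring over $\Z$ in the $[S_k]$, $k\in I$.
\item[(iii)] We have $\dd(\D S_k,S_k)=1$, and $\dd(\D S_k,S_j)=0$ for $j<k$.
\end{itemize}
\end{prop}

If the reduced expression is adapted to the $Q$-datum, the $S_k$ are the fundamental modules of $\C$ (see \cite[\S6]{KKOP2}). The $m_k$ are then the multiplicities of the roots of the Drinfeld polynomials of $L(\mathbf m)$.

\section{Cluster monomials in monoidal categorifications}

\subsection{Reminder on the cluster structures}
Our clusters include the frozen variables, and these are not inverted.

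\begin{teo}[{\cite[\S\S7--8]{KKOP2}, cf.~\cite[\S4]{Contu}}]\label{teo_KKOP}
For each finite interval $I$, the ring $\A_I$ is a skew-symmetric cluster algebra whose clusters have $|I|$ elements. Moreover, the following hold.
\begin{itemize}
\item[(C1)] Each cluster monomial is the class of a real module, and the $[S_k]$, $k\in I$, are cluster variables. If a seed has variables $[M_i]$ and exchange matrix $(b_{jk})$, then $\sum_j\pa{M_i}{M_j}b_{jk}=-\delta_{ik}$ for each exchangeable $k$.
\item[(C2)] If $I\subseteq J$, a seed of $\A_I$ extends to a seed of $\A_J$, in such a way that the columns of its exchange matrix are extended by zeros.
\item[(C3)] The isomorphism $\A_I\to\A_{I+l_0}$ induced by $\D$ preserves cluster monomials.
\end{itemize}
\end{teo}

Property (C3) holds because the initial seed of \cite{KKOP2}, made of affine determinantal modules, is carried by $\D$ to the initial seed of the shifted interval. For infinite $J$, the cluster structure is the union of those of the finite subintervals. We call a simple module a \emph{cluster monomial} if its class is a cluster monomial of some $\A_I$. Proposition~\ref{prop_recognize}(i) will show that the choice of $I$ does not matter.

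\begin{rem}\label{rem_mirror}
Properties (R1)--(R6) and (C1)--(C3) are preserved if we reverse the tensor product, swap the arguments of $\pa{-}{-}$, replace $\D$ with $\D^{-1}$ and change the sign of the exchange matrices. So each of their consequences has a \emph{mirror} version.
\end{rem}

From now on $I$ is finite. For a seed $t$ of $\A_I$ with modules $M_i$, we write $u_i=[M_i]$, $u^c=\prod u_i^{c_i}$ and, if $c\ge0$, $M^c=\bigotimes M_i^{c_i}$. Let $(\varepsilon_i)$ be the standard basis, $b_k$ the $k$th column of the exchange matrix and $\hat y_k=u^{b_k}$. Let $\lambda$ be the skew-symmetric form with $\lambda(\varepsilon_i,\varepsilon_j)=\pa{M_i}{M_j}$. By (C1),
\begin{equation}\label{eq_compatible}
\lambda(b_k,\varepsilon_i)=\delta_{ik}.
\end{equation}
By the Laurent phenomenon, the elements of $\A_I$ are Laurent polynomials in the $u_i$ in which the frozen variables have non-negative exponents.

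\begin{lem}\label{lem_divisor}
If $u^c\in\A_I$, then $c\ge0$. Hence each divisor of a monomial in $t$ is, up to sign, a monomial in $t$, and the cluster variables are prime elements of $\A_I$.
\end{lem}

\begin{proof}
Let $k$ be exchangeable. Since $b_k\ne0$, the exchange binomial at $k$ is not invertible among Laurent polynomials. So $u^c$ is Laurent in $\mu_k(t)$ only if $c_k\ge0$. A divisor of a monomial is a unit of $\Z[u_i^{\pm1}]$, hence of the form $\pm u^c$. Finally, $\A_I$ is factorial.
\end{proof}

We also use the following general result on cluster algebras.

\begin{teo}[{\cite[Thms.~8--10]{CL}, as stated in \cite[\S3]{CGY}}]\label{teo_CL}
Let $\mathcal U$ be a subset of a cluster and $y$ a cluster monomial. There is a seed containing $\mathcal U$ with respect to which the $g$-vector of $y$ is non-negative at all exchangeable vertices outside $\mathcal U$. Any two seeds containing $\mathcal U$ are related by mutations at vertices outside $\mathcal U$.
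\end{teo}

\subsection{Degrees of simple modules}
The following construction is that of \cite{KK}; we include proofs of the properties we need. Let $S\in\C^I$ be simple and let $t$ be a seed. If all the entries of $a$ are large, $[S]u^a$ is a polynomial in the $u_i$. Thus the composition factors of $S\otimes M^a$ are the $M^{a+c}$, where $c$ runs over the exponents of $[S]$. The \emph{degree} $g_t(S)$ is the exponent defined by
\[
S\hd M^a=M^{a+g_t(S)}.
\]
By \eqref{eq_assoc}, it does not depend on $a$.

\begin{lem}\label{lem_degree}
Let $S,S'\in\C^I$ be simple and let $b\ge0$.
\begin{itemize}
\item[(i)] The module $S$ is determined by $g_t(S)$, and $g_t(S\hd M^b)=g_t(S)+b$.
\item[(ii)] We have $\pa S{M^b}=\lambda(g_t(S),b)\ge\lambda(c,b)$ for each exponent $c$ of $[S]$.
\item[(iii)] If $S$ is a cluster monomial of $\A_I$, then $g_t(S)$ is its extended $g$-vector for the opposite exchange matrix. In particular, $g_t$ is additive on the monomials in any one cluster.
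\item[(iv)] Suppose that $g_t(S')=k\,g_t(S)$ with $k\ge0$. Then the same holds in every seed, and $\dd(S',A)=k\,\dd(S,A)$ for every cluster monomial $A$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) follows from (R6) and \eqref{eq_assoc}. For (ii), apply (R3) to the head of $S\otimes M^a$ and (R2) to its other composition factors.

(iii) Let $g$ be the $g$-vector in question. By \cite{FZ4,DWZ}, $[S]u^{-g}$ is a polynomial in the $\hat y_k^{-1}$ with constant term $1$. So $g_t(S)=g-\sum v_kb_k$ with $v_k\ge0$. By (ii) and \eqref{eq_compatible}, $-v_k=\lambda(g_t(S)-g,\varepsilon_k)\ge0$. Thus all $v_k$ vanish.

(iv) Let $t'=\mu_j(t)$, with new module $M_j'$. The vector $v=g_t(M'_j)$ has $j$th entry $-1$. Let $\varphi$ be the map which fixes the hyperplane $\{c_j=0\}$ pointwise, is linear on each side of it, and satisfies $\varphi(\varepsilon_j)=g_{t'}(M_j)$ and $\varphi(v)=\varepsilon_j$. We claim that $g_{t'}(S)=\varphi(g_t(S))$. By (i), we may replace $S$ with $S\hd M^a$, where $a_j=0$ and the other entries are large. Then $g_t(S)$ equals $c+n\varepsilon_j$ or $c+nv$, with $n\ge0$, $c\ge0$ and $c_j=0$. By (i) and (iii), $S$ is $M^c\otimes M_j^n$ or $M^c\otimes (M_j')^n$, and the claim follows from (iii).

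Since $\varphi$ is positively homogeneous, the relation between the degrees is preserved by mutations. It is also preserved when $I$ is enlarged as in (C2), because degrees are then extended by zeros. By (ii), we get $\pa{S'}A=k\pa SA$ for all cluster monomials $A$. By (C3) this applies to $\D A$, and (R6) gives $\pa A{S'}=k\pa AS$.
\end{proof}

\begin{prop}\label{prop_recognize}
Let $A$ and $B$ be cluster monomials and let $S$ be simple.
\begin{itemize}
\item[(i)] If $A\in\C^I$, then $A$ is a cluster monomial of $\A_I$.
\item[(ii)] If $S$ is $B\hd A$ or $A\hd B$, and $S$ commutes with $A$, then $S$ is a cluster monomial.
\item[(iii)] Finitely many pairwise commuting cluster monomials in $\C^I$ are monomials in a common cluster of $\A_I$.
\item[(iv)] If $S\hd B=A$ and $S$ commutes with $A$, then $S$ is a cluster monomial.
\end{itemize}
\end{prop}

\begin{proof}
The degree of a simple module is one of the exponents of its class, so its frozen entries are non-negative.

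(i) Suppose that $A$ is a cluster monomial of $\A_J$, where $J\supseteq I$. Take a seed of $\A_J$ as in (C2), and let $\mathcal U$ be the complement in its cluster of the exchangeable variables of the seed of $\A_I$. The seed provided by Theorem~\ref{teo_CL}, applied to the opposite exchange matrices, extends a seed $t$ of $\A_I$. We have $g_t(A)\ge0$, so $A$ is a monomial in $t$.

(ii) By symmetry, let $S=B\hd A$. Choose any $I$ with $A,B\in\C^I$. By Theorem~\ref{teo_CL}, $A$ is a monomial in a seed $t$ of $\A_I$ such that $g_t(B)$ can be negative only at the variables dividing $A$. Then $S\otimes A^n=S\hd A^n$ has non-negative degree for large $n$, so it is a monomial in $t$. By Lemma~\ref{lem_divisor}, so is $S$.

(iii) If $B$ commutes with $A$, the proof of (ii) shows that $A$ and $B\otimes A$, and hence $B$, are monomials in one seed. We conclude by induction.

(iv) By (R6), $S=\D^{-1}B\hd A$. Apply (C3) and (ii).
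\end{proof}

\begin{cor}[Simple poles]\label{cor_simple}
Let $L$ be real and let $A$ be a cluster monomial with $\dd(L,A)\le1$. If $L\hd A$ is a cluster monomial, then so is $L$.
\end{cor}

\begin{proof}
Since $L$ is real, it commutes with $L\hd A$ by (R4). Apply Proposition~\ref{prop_recognize}(iv).
\end{proof}

\subsection{The Poisson bracket}
Let $\F$ be the fraction field of $\A_I$. Each seed $t$ defines a Poisson bracket on $\F$ by $\{u^a,u^b\}=\lambda(a,b)u^{a+b}$. This bracket does not depend on $t$. Indeed, for $i\ne j$, the two exponents of $[M'_j]$ have the same pairing with $\varepsilon_i$ by \eqref{eq_compatible}, and this pairing is $\pa{M'_j}{M_i}$ by Lemma~\ref{lem_degree}(ii).

For non-zero $f,h\in\F$, put $\omega(f,h)=\{f,h\}/(fh)$. This is additive with respect to products in each argument. We say that $f$ and $h$ are \emph{log-canonical} if $\omega(f,h)\in\mathbb Q$. For a cluster monomial $A\in\C^I$, consider the derivation $D_A=[A]^{-1}\{-,[A]\}$. If $A=M^b$, then $D_A(u^c)=\lambda(c,b)u^c$. So each element of $\A_I$ is, in a unique way, a sum of eigenvectors of $D_A$ with distinct eigenvalues.

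\begin{lem}\label{lem_bracket}
Let $S\in\C^I$ be simple and let $A\in\C^I$ be a cluster monomial.
\begin{itemize}
\item[(i)] The largest and the smallest eigenvalue of $D_A$ occurring in $[S]$ are $\pa SA$ and $-\pa AS$. In particular, $S$ and $A$ commute if and only if their classes are log-canonical, and then $\omega([S],[A])=\pa SA$.
\item[(ii)] If $\dd(S,A)\le1$, then $\{[S],[A]\}=(\pa SA-1)[S][A]+[S\hd A]$.
\item[(iii)] Suppose that $S$ is a cluster monomial and $[S][A]=f+f'$, where $f,f'\in\F$ are non-zero eigenvectors of $D_A$ with eigenvalues $\theta$ and $\theta-1$. Then $\dd(S,A)=1$, both $f$ and $f'$ are cluster monomials, and $f=[S\hd A]$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) is Lemma~\ref{lem_degree}(ii) together with its mirror. It implies (ii) when $\dd(S,A)=0$. Suppose that $\dd(S,A)=1$. Then $[S][A]=[S\hd A]+[A\hd S]$, and both modules on the right commute with $A$ by (R4). By (i) and (R3), their classes have eigenvalues $\pa SA$ and $-\pa AS=\pa SA-1$. Since $\{[S],[A]\}=D_A([S][A])$, we obtain (ii).

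In (iii), we have $\dd(S,A)=1$ by (i). So the decomposition above is $f+f'$, and Proposition~\ref{prop_recognize}(ii) applies to both terms.
\end{proof}

The next lemma is a partial converse of (iii). It will allow us to run a recurrence backwards.

\begin{lem}\label{lem_back}
Let $h,f,f'$ be monomials in one cluster such that $\omega(f/f',h)=\pm1$. If $h$ divides $f+f'$ in $\A_I$ but does not divide $f$, then $(f+f')/h$ is a cluster monomial.
\end{lem}

\begin{proof}
Choose a variable $p=u_j$ of the cluster with $\ord_ph>\ord_pf$. Since $h$ divides $f+f'$, we have $\ord_pf'=\ord_pf$. Write $f=p^nw$ and $f'=p^nw'$, where $w,w'$ are monomials in the other variables. Then $(w+w')/p\in\A_I$, so $j$ is exchangeable. As this element is Laurent in the mutated seed, $1+\hat y_j$ divides $1+w/w'$ among Laurent polynomials.

Thus the character $w/w'$ of the complex torus is constant on a coset of the kernel of $\hat y_j$, and hence trivial on this kernel. It follows that $f/f'=\hat y_j^{\,s}$ for an integer $s$. By \eqref{eq_compatible}, $\pm1=\omega(f/f',h)=s\ord_ph$. So $s=\pm1$, $\ord_ph=1$ and $n=0$. Therefore $(f+f')/h$ is $[M_j']$ times a Laurent monomial in the $u_i$, $i\ne j$. Lemma~\ref{lem_divisor} concludes the proof.
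\end{proof}

\section{Combinatorics of Hankel determinants}

In this section, $x_0,x_1,\dots$ are indeterminates and $\beta$ is a rational number. We equip $\mathbb Q[x_0,x_1,\dots]$ with the skew-symmetric biderivation given by $\{x_m,x_n\}=P_{m,n}$, where
\begin{equation}\label{eq_AH}
P_{m,n}=\beta(m-n)x_mx_n+\sum_{i=n}^{m-1}x_ix_{m+n-i}\qquad(m\ge n).
\end{equation}
Put $Q_{0,n}=1$ and, for $k\ge1$ and $n\ge k-1$,
\[
Q_{k,n}=\det\,(x_{n-k+1+i+j})_{0\le i,j<k}.
\]
This polynomial involves the $x_j$ with $|j-n|<k$. Each of its monomials has the form $x_{n_1}\cdots x_{n_k}$ with $\sum n_i=kn$. For $n\ge k\ge1$, the Desnanot--Jacobi identity gives the \emph{$Q$-system}
\begin{equation}\label{eq_Q}
Q_{k,n-1}\,Q_{k,n+1}=Q_{k,n}^2+Q_{k+1,n}\,Q_{k-1,n}.
\end{equation}
We set $c_{kl}=\min(k,l)+kl\beta$. For $k\ge1$, we have
\begin{equation}\label{eq_c}
2c_{kl}-c_{k+1,l}-c_{k-1,l}=\delta_{kl}.
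\end{equation}

\begin{lem}\label{lem_Hankel}
The following identities hold whenever their terms are defined:
\begin{align}
\{Q_{l,m},Q_{k,n}\}&=(m-n)\,c_{kl}\,Q_{l,m}Q_{k,n}\qquad\text{if }|m-n|\le|k-l|+1,\label{eq_logcan}\\
\{Q_{k,n+1},Q_{k,n-1}\}&=(2c_{kk}-1)\,Q_{k,n+1}Q_{k,n-1}+Q_{k,n}^2.\label{eq_step2}
\end{align}
\end{lem}

\begin{proof}
We first show that, for $k\ge1$ and $|m-n|\le k$,
\begin{equation}\label{eq_xQ}
\{x_m,Q_{k,n}\}=(m-n)(1+k\beta)\,x_mQ_{k,n}.
\end{equation}
By the form of the monomials of $Q_{k,n}$, the first term of \eqref{eq_AH} contributes $(m-n)k\beta\,x_mQ_{k,n}$. So we may assume that $\beta=0$. The identity then takes place in the subalgebra generated by $2k$ consecutive variables, which is closed under the bracket.

We embed this subalgebra in $\mathbb Q(\rho_1,\dots,\rho_k,w_1,\dots,w_k)$ by $x_j\mapsto\sum_i\rho_iw_i^j$. The map is injective, since its Jacobian is a monomial times a confluent Vandermonde determinant. On the target, define a skew-symmetric biderivation by
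\[
\{w_i,w_j\}=0,\qquad\{w_i,\rho_j\}=\delta_{ij}w_i\rho_i,\qquad
\{\rho_i,\rho_j\}=\frac{w_i+w_j}{w_i-w_j}\,\rho_i\rho_j\quad(i\ne j).
\]
The embedding preserves brackets, because for $s\ge s'$ both $\{x_s,x_{s'}\}$ and $P_{s,s'}$ become
\[
(s-s')\sum_i\rho_i^2w_i^{s+s'}+\sum_{i<j}\rho_i\rho_j\,\frac{w_i+w_j}{w_i-w_j}\,\bigl(w_i^sw_j^{s'}-w_i^{s'}w_j^s\bigr).
\]
The image of $Q=Q_{k,n}$ is $\prod_i\rho_iw_i^{n-k+1}\prod_{i<j}(w_i-w_j)^2$. Hence $\{w_i,Q\}=w_iQ$ and
\[
\frac{\{\rho_i,Q\}}{\rho_iQ}=\sum_{j\ne i}\frac{w_i+w_j}{w_i-w_j}-(n-k+1)-\sum_{j\ne i}\frac{2w_i}{w_i-w_j}=-n .
\]
This proves \eqref{eq_xQ}.

For \eqref{eq_logcan}, we may assume that $1\le l\le k$. Then \eqref{eq_xQ} applies to each variable of $Q_{l,m}$, and the Leibniz rule gives the factor $l(m-n)(1+k\beta)$. For \eqref{eq_step2}, apply the derivation $Q_{k,n-1}^{-1}\{-,Q_{k,n-1}\}$ to \eqref{eq_Q}, and use \eqref{eq_logcan} and \eqref{eq_c}.
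\end{proof}

\section{The $Q$-system associated to a string}

\begin{de}
A \emph{string} in $\C^I$ consists of a simple module $E\in\C^I$ and of cluster monomials $X_n\in\C^I$, $n\ge0$, such that $\dd(E,X_n)\le1$ and $X_{n+1}=E\hd X_n$ for all $n$.
\end{de}

The module $E$ is not assumed to be real. The main result of this section continues the tail of a string to the index $-1$, at the cost of a factor which we can control.

\begin{teo}\label{teo_string}
Let $(E,(X_n))$ be a string in $\C^I$ and put $\beta=\pa E{X_0}-1$. There are integers $r\ge1$ and $s\ge0$, and cluster monomials $Z$ and $Y_n$, $n\ge-1$, in $\C^I$ such that
\begin{itemize}
\item[(i)] $Y_n=X_n\otimes Z^s$ for all large $n$;
\item[(ii)] $Y_n$ commutes with $Z$ and with $Y_{n+1}$, and $E\hd Y_n=Y_{n+1}$, for all $n\ge-1$;
\item[(iii)] $\pa Z{Y_n}=1+r\beta$ for all $n\ge-1$;
\item[(iv)] $\pa ZM\le r\pa EM$ for every simple module $M$.
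\end{itemize}
\end{teo}

The proof needs some preparation. For the rest of the section, we fix the string and write $e=[E]$ and $x_n=[X_n]$. We keep the notations $P_{m,n}$ and $Q_{k,n}$ for the values of these polynomials at the classes $x_n$.

\subsection{The brackets of a string}

\begin{lem}\label{lem_AH}
For all $m\ge n\ge0$, we have $\{x_m,x_n\}=P_{m,n}$ in $\F$.
\end{lem}

\begin{proof}
By (R4), $X_{n+1}$ commutes with $X_n$. By (R3), we have $\pa{X_{n+1}}{X_n}=\pa E{X_n}$ and
\[
0=\pa{X_{n+1}}{X_{n+1}}=\pa E{X_{n+1}}+\pa{X_n}{X_{n+1}}.
\]
So $\pa E{X_n}=\pa{X_{n+1}}{X_n}=\beta+1$ for all $n$. This proves the lemma for $m-n\le1$. Moreover, Lemma~\ref{lem_bracket}(ii) gives
\[
\{e,x_n\}=\beta\,e\,x_n+x_{n+1}.
\]
Let $\partial$ be the derivation of the polynomial ring which sends $x_n$ to $x_{n+1}$. For a quadratic form $P$ in the $x_n$, it follows that $\{e,P\}=2\beta eP+\partial P$.

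We proceed by induction on $m-n$. Let $m>n$ and assume the formula for $(m,n)$ and $(m,n+1)$. In the Jacobi identity for $e,x_m,x_n$, the terms containing $e$ cancel, and we are left with
\[
\partial P_{m,n}=\{x_{m+1},x_n\}+P_{m,n+1}+\beta(x_mx_{n+1}-x_{m+1}x_n).
\]
By \eqref{eq_AH}, the same equality holds with $P_{m+1,n}$ in place of $\{x_{m+1},x_n\}$.
\end{proof}

Hence all the identities of Section 4 hold in $\F$.

\subsection{Termination}

\begin{prop}\label{prop_termination}
There is an integer $r\ge1$ such that, for all large $n$, the elements $Q_{1,n},\dots,Q_{r,n}$ are cluster monomials and $Q_{r+1,n}=0$.
\end{prop}

\begin{proof}
Suppose that $Q_{1,n},\dots,Q_{k,n}$ are cluster monomials for all large $n$. This is true for $k=1$. By \eqref{eq_step2}, if $Q_{k+1,n}$ vanishes, so does $Q_{k+1,n+1}$. In that case we take $r=k$.

Otherwise, for large $n$, both terms on the right of \eqref{eq_Q} are non-zero. By \eqref{eq_logcan} and \eqref{eq_c}, they are eigenvectors of $D_A$, where $[A]=Q_{k,n-1}$, with eigenvalues $2c_{kk}$ and $2c_{kk}-1$. By Lemma~\ref{lem_bracket}(iii), the modules with classes $Q_{k,n-1}$ and $Q_{k,n+1}$ do not commute, and $Q_{k+1,n}Q_{k-1,n}$ is a cluster monomial. By Lemma~\ref{lem_divisor}, so is $Q_{k+1,n}$, and we can pass from $k$ to $k+1$.

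Suppose that this second case occurs for $k=1,\dots,K$, and fix a large $n$. By \eqref{eq_logcan}, the cluster monomials $Q_{1,n},\dots,Q_{K,n}$ commute pairwise, so they are monomials in one cluster. For each $k\le K$, choose a variable $p_k$ dividing $Q_{k,n}$ which does not commute with $Q_{k,n+2}$. For $l\ne k$, the monomial $Q_{l,n}$ commutes with $Q_{k,n+2}$, again by \eqref{eq_logcan}. By (R2), it is therefore not divisible by $p_k$. So the $p_k$ are distinct and $K\le|I|$. Thus the process stops.
\end{proof}

\begin{lem}\label{lem_recurrence}\mbox{}
\begin{itemize}
\item[(i)] There is a cluster monomial $Z$, with class $z$, such that $Q_{r,n+1}=zQ_{r,n}$ for all large $n$.
\item[(ii)] There is a sequence $(y_n)_{n\in\Z}$ in $\A_I[z^{-1}]$, with $y_n=x_n$ for large $n$, whose Hankel determinants $R_{k,n}=\det(y_{n-k+1+i+j})_{0\le i,j<k}$ satisfy $R_{r+1,n}=0$ and $R_{r,n+1}=zR_{r,n}$ for all $n\in\Z$.
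\end{itemize}
\end{lem}

\begin{proof}
(i) By \eqref{eq_Q}, the ratio $z=Q_{r,n+1}/Q_{r,n}$ is the same for all large $n$. By \eqref{eq_logcan}, it is a Laurent monomial in a cluster in which $Q_{r,n}$ is a monomial. Since $z^jQ_{r,n}\in\A_I$ for all $j\ge0$, Lemma~\ref{lem_divisor} shows that its exponents are non-negative.

(ii) We use the classical arguments of Kronecker and Fatou. Consider the vectors $(x_n,\dots,x_{n+r})\in\F^{r+1}$, for large $n$. Any $r$ consecutive ones are independent and any $r+1$ consecutive ones are dependent. So they all lie in one hyperplane. As $Q_{r,n}\ne0$, its equation involves the last coordinate. Hence the tail of $(x_n)$ satisfies a monic linear recurrence of order $r$ over $\F$.

The companion matrix $C$ of this recurrence sends $v_n=(x_n,\dots,x_{n+r-1})$ to $v_{n+1}$, so $\det C=z$. It preserves the submodule of $\A_I^r$ generated by the $v_n$ with $n$ large. This submodule is finitely generated and spans $\F^r$. So the eigenvalues of $C$ are integral over $\A_I$. Since $\A_I$ is integrally closed, the recurrence has coefficients in $\A_I$, and its constant coefficient is $\pm z$. We let $(y_n)_{n\in\Z}$ be the solution which agrees with $(x_n)$ for large $n$.
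\end{proof}

\subsection{Running the $Q$-system backwards}
With $R_{0,n}=1$, the $R_{k,n}$ satisfy \eqref{eq_Q} for all $n\in\Z$. We say that $f\in\F$ is a \emph{$z$-monomial} if $z^jf$ is a cluster monomial for all large $j$.

\begin{prop}\label{prop_backwards}
For all $n\in\Z$ and $1\le k,l\le r$, the element $R_{k,n}$ is a $z$-monomial, and
\begin{equation}\label{eq_levels}
\omega(R_{l,n},R_{k,n})=0,\qquad\omega(R_{l,n+1},R_{k,n})=c_{kl}.
\end{equation}
\end{prop}

\begin{proof}
For large $n$, this follows from Proposition~\ref{prop_termination}, equation \eqref{eq_logcan} and Proposition~\ref{prop_recognize}(iii). We assume it for all indices $\nu\ge n$ and prove it for $n-1$.

For $\nu\ge n$ and $1\le k<r$, put $\eta_{k,\nu}=R_{k+1,\nu}R_{k-1,\nu}/R_{k,\nu}^2$, and put $\eta_{r,\nu}=0$. The $Q$-system reads
\begin{equation}\label{eq_eta}
R_{k,\nu-1}\,R_{k,\nu+1}=R_{k,\nu}^2\,(1+\eta_{k,\nu}).
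\end{equation}
The element $z=R_{r,\nu+1}/R_{r,\nu}$ is log-canonical with all the $R_{l,\nu}$. For $k<r$, we deduce from \eqref{eq_c} and \eqref{eq_levels} that
\begin{equation}\label{eq_etabracket}
\begin{gathered}
\omega(\eta_{k,\nu},R_{l,\nu+1})=\delta_{kl},\qquad\omega(\eta_{k,\nu+1},R_{l,\nu})=-\delta_{kl},\\
\omega(\eta_{k,\nu},R_{l,\nu})=0=\omega(\eta_{k,\nu},z).
\end{gathered}
\end{equation}
In particular $1+\eta_{k,n}\ne0$, so $R_{k,n-1}\ne0$.

\emph{The brackets.} By \eqref{eq_eta}, $\omega(R_{l,n},R_{k,n-1})=-\omega(R_{l,n},R_{k,n+1})=c_{kl}$. For $k\ne l$, the factors $1+\eta_{k,n}$ and $1+\eta_{l,n}$ do not contribute to $\omega(R_{k,n-1},R_{l,n-1})$, by \eqref{eq_etabracket}. So this number equals
\[
\omega\bigl(R_{k,n}^2/R_{k,n+1},\,R_{l,n}^2/R_{l,n+1}\bigr)=2c_{kl}-2c_{kl}=0 .
\]

\emph{The $z$-monomials.} Clearly $R_{r,n-1}=z^{-1}R_{r,n}$ is a $z$-monomial. Let $k<r$. For $j\gg i\gg0$, put
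\[
h=z^iR_{k,n+1},\qquad f=z^jR_{k,n}^2,\qquad f'=z^jR_{k+1,n}R_{k-1,n}.
\]
By Lemma~\ref{lem_bracket}(i) and Proposition~\ref{prop_recognize}(iii), these are monomials in one cluster. We have $\omega(f/f',h)=-1$ by \eqref{eq_etabracket}. Moreover, $(f+f')/h=z^{j-i}R_{k,n-1}$ lies in $\A_I$ by Lemma~\ref{lem_recurrence}(ii). By Lemma~\ref{lem_back}, it remains to check that $h$ does not divide $f$.

Let $h'=z^iR_{k,n+3}$. Equation \eqref{eq_eta} for $\nu=n+2$, together with \eqref{eq_etabracket} and Lemma~\ref{lem_bracket}(iii), shows that $h$ and $h'$ do not commute. Choose a cluster variable $p$ which divides $h$ and does not commute with $h'$. The same two equations show that $h'$ is log-canonical with $z$ and with $R_{k\pm1,n+1}$. Hence
\[
\ord_pz=0,\qquad\ord_pR_{k\pm1,n+1}=0,\qquad\ord_pR_{k,n+1}>0 .
\]
Therefore $R_{k,n}R_{k,n+2}=R_{k,n+1}^2+R_{k+1,n+1}R_{k-1,n+1}$ has order $0$ at $p$. Both factors on the left lie in $\A_I[z^{-1}]$, so $\ord_pR_{k,n}=0$. Thus $p$ does not divide $f$.
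\end{proof}

\begin{proof}[Proof of Theorem \ref{teo_string}]
Let $r$ and $Z$ be as above. For large $n$, the module $X_n$ commutes with $Z$, and so $z^jy_n$ is a cluster monomial for all $j\ge0$. Only finitely many $n\ge-1$ remain. By Proposition~\ref{prop_backwards}, we can thus choose $s$ such that $z^sy_n$ is the class of a cluster monomial $Y_n$ for every $n\ge-1$. Then (i) holds. By \eqref{eq_levels}, $Y_n$ commutes with $Z$ and $Y_{n+1}$, and
\[
\pa Z{Y_n}=\omega(R_{r,n+1}/R_{r,n},\,R_{1,n})=c_{1r}=1+r\beta ,
\]
which is (iii).

Next, we claim that $Y_{n+1}\hd Y_{n-1}=Y_n^2$ for $n\ge0$. If $r=1$, then $y_{n-1}y_{n+1}=y_n^2$ and this is clear. If $r\ge2$, it follows from \eqref{eq_eta}, \eqref{eq_etabracket} and Lemma~\ref{lem_bracket}(iii), with $A=Y_{n-1}$. For large $n$, we have $E\hd Y_n=Y_{n+1}$ by (i) and \eqref{eq_assoc}. If this holds for some $n\ge0$, then
\[
(E\hd Y_{n-1})\hd Y_n=(E\hd Y_n)\hd Y_{n-1}=Y_n^2 ,
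\]
so $E\hd Y_{n-1}=Y_n$ by (R6). This proves (ii).

Finally, let $n$ be large and let $W_n$ be the simple module with class $Q_{r,n}$. This class is an integer combination of products $x_{n_1}\cdots x_{n_r}$ with $\sum n_i=rn$. So $W_n$ is a composition factor of one of the modules $X_{n_1}\otimes\dots\otimes X_{n_r}$. By (R2),
\[
\pa{W_n}M\le\sum_i\pa{X_{n_i}}M\le rn\pa EM+r\pa{X_0}M .
\]
On the other hand, $W_{n+1}=W_n\otimes Z$, so $\pa{W_n}M-n\pa ZM$ is constant for large $n$. Dividing by $n$ and letting $n$ tend to infinity, we obtain (iv).
\end{proof}

\section{Reachability of real modules}

\subsection{The string associated to a double pole}
Let $L$ and $V$ be as in Theorem~\ref{teo_double}, and suppose that $L\hd V^2$ is a cluster monomial. Choose a finite interval $I$ with $L,V\in\C^I$, and put
\[
E=L\hd V,\qquad X_0=V,\qquad X_{n+1}=E\hd X_n .
\]
Since $L$ and $V$ are both real, (R4) and (R3) give
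\begin{equation}\label{eq_E}
\dd(E,V)\le1,\qquad\dd(E,L)\le1,\qquad\pa EV=\pa LV=\pa LE .
\end{equation}
We also put $E_{n+1}=L\hd X_n$ for $n\ge0$, and we let $E_0$ be the trivial module.

\begin{lem}\label{lem_isstring}
The pair $(E,(X_n))$ is a string, and $g_t(E_n)=n\,g_t(E)$ for all $n\ge0$ and all seeds $t$.
\end{lem}

\begin{proof}
We show by induction on $n\ge0$ that $X_n$ and $X_{n+1}$ are cluster monomials, that $\dd(E,X_n)\le1$, and that $g_t(E_{n+1})=(n+1)g_t(E)$ for all $t$. For $n=0$, we have $X_1=L\hd V^2$ and $E_1=E$, and we use \eqref{eq_E}.

Let $n\ge1$. By (R4), $X_{n-1}$ and $X_n$ commute, so they are monomials in one seed $t$. By Lemma~\ref{lem_degree}(i),
\[
g_t(E_{n+1})-g_t(E_n)=g_t(X_n)-g_t(X_{n-1})=g_t(E).
\]
So $g_t(E_{n+1})=(n+1)g_t(E)$. By Lemma~\ref{lem_degree}(iv), this holds in all seeds.

By (R2) and \eqref{eq_E}, we have $\dd(L,X_n)\le n\,\dd(L,E)+\dd(L,V)\le n+2$. By Lemma~\ref{lem_degree}(iv) and (R4),
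\[
(n+1)\,\dd(E,X_n)=\dd(L\hd X_n,X_n)\le n+1 .
\]
Hence $\dd(E,X_n)\le1$, and $X_{n+1}$ commutes with $X_n$. By \eqref{eq_assoc},
\[
X_{n+1}\hd X_{n-1}=(E\hd X_{n-1})\hd X_n=X_n^2 .
\]
So $X_{n+1}$ is a cluster monomial by Proposition~\ref{prop_recognize}(iv).
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo_double}]
We apply Theorem~\ref{teo_string} to this string, and we claim that
\begin{equation}\label{eq_LY}
L\hd Y_n=E_{n+1}\hd Z^s\qquad\text{for all }n\ge-1 .
\end{equation}
For large $n$, this follows from Theorem~\ref{teo_string}(i) and \eqref{eq_assoc}. Assume it for some $n\ge0$, and choose a seed $t$ in which $Y_{n-1}$, $Y_n$ and $Z$ are monomials. Then $g_t(Y_n)-g_t(Y_{n-1})=g_t(E)$. By Lemma~\ref{lem_isstring},
\[
g_t(L\hd Y_{n-1})=g_t(L\hd Y_n)-g_t(E)=n\,g_t(E)+s\,g_t(Z)=g_t(E_n\hd Z^s).
\]
As simple modules are determined by their degrees, \eqref{eq_LY} follows. For $n=-1$, it says that
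\begin{equation}\label{eq_dual}
L\hd Y_{-1}=Z^s .
\end{equation}

We now estimate $\dd(L,Z)$. By (R3) and \eqref{eq_dual}, we have $\pa LZ+\pa{Y_{-1}}Z=0$. So $\pa LZ=\pa Z{Y_{-1}}=1+r\beta$. By \eqref{eq_E}, we have $\pa LE=\beta+1$, and hence $\pa EL\le-\beta$. Theorem~\ref{teo_string}(iv) then gives $\pa ZL\le-r\beta$. Adding up, we find
\[
\dd(L,Z)\le1 .
\]
In particular, $L\hd Z$ commutes with $Z$. By \eqref{eq_dual}, (R6) and \eqref{eq_assoc}, it equals $\D^{-1}Y_{-1}\hd Z^{s+1}$. It is therefore a cluster monomial, by (C3) and Proposition~\ref{prop_recognize}(ii). By Corollary~\ref{cor_simple}, so is $L$.
\end{proof}

\subsection{Reduction to the core}

\begin{de}
Let $L=L(\mathbf m)$ be a simple module, and let $J$ be the smallest interval containing all $k$ with $m_k\ge3$. The \emph{core} of $L$ is the module $L(\mathbf m|_J)$. If $J$ is empty, the core is the trivial module.
\end{de}

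\begin{teo}\label{teo_core}
Let $L$ be a real module. Then its core is real, and $L$ is a cluster monomial if and only if its core is a cluster monomial.
\end{teo}

\begin{proof}
We use induction on the cardinality of the support of $\mathbf m$. If $L$ differs from its core, then the last or the first non-zero entry of $\mathbf m$ is $1$ or $2$.

Suppose that it is the last one, say $m=m_b$. Then $L=S_b^m\hd L'$, where $L'$ is obtained by replacing $m_b$ with $0$. The modules $L$ and $L'$ have the same core. Consider the cluster variable $V=\D S_b$. By Proposition~\ref{prop_PBW}(iii) and (R2), $V$ commutes with $L'$ and $\dd(L,V)\le m\le2$. By (R6), we have $L\hd V^m=L'$. So $L'$ is real by (R5).

If $L$ is a cluster monomial, so is $L'$, by Proposition~\ref{prop_recognize}(ii). Conversely, if $L'$ is a cluster monomial, so is $L\hd V^2=L'\otimes V^{2-m}$, by Proposition~\ref{prop_recognize}(iii). Then $L$ is a cluster monomial by Theorem~\ref{teo_double}. We conclude by the induction hypothesis for $L'$.

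If instead the first non-zero entry $m_a$ is $1$ or $2$, we write $L=L'\hd S_a^{m_a}$ and take $V=\D^{-1}S_a$. Since $\dd$ is invariant under $\D$ by (R6), the mirror argument applies (Remark~\ref{rem_mirror}).
\end{proof}

\begin{cor}\label{cor_main}
Let $I$ be a possibly infinite interval and let $L=L(\mathbf m)$ be a real module in $\C^I$. If $m_k\ge3$ for at most one index $k$, then $L$ is a cluster monomial of $\A_I$. If moreover $L$ is prime, it is a cluster variable.
\end{cor}

\begin{proof}
The core is trivial or a power of some $S_k$. Apply Theorem~\ref{teo_core} and Proposition~\ref{prop_recognize}(i).
\end{proof}

For an adapted reduced expression, this contains Theorem~\ref{teo_intro}.

\begin{rem}
For an adapted reduced expression, Sakamoto \cite{Sak} shows that all real modules of $\C^J$ are cluster monomials when $J$ is finite and $\A_J$ is of acyclic type. With Theorem~\ref{teo_core}, this gives the conclusion of Corollary~\ref{cor_main} whenever all the indices $k$ with $m_k\ge3$ lie in such an interval $J$.
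\end{rem}

\begin{rem}\label{rem_triple}
If $\dd(L,V)=3$, the module $L\hd V^2$ still has $\dd(L\hd V^2,V)\le1$. However, (R4) no longer bounds $\dd(L\hd V^2,L)$ by $1$. That bound was used twice: in Lemma~\ref{lem_isstring}, and in the estimate of $\dd(L,Z)$. This reflects the passage from the affine to the indefinite Cartan matrices of rank two. Cores with two or more roots of multiplicity at least three are not settled by our method.
\end{rem}

\begin{ex}
The mechanism can be seen in the coefficient-free Kronecker cluster algebra, where $x_{n-1}x_{n+1}=x_n^2+1$ and $\{x_1,x_0\}=\frac12x_0x_1$. The element $e=(x_0^2+x_1^2+1)/(x_0x_1)$ is not a cluster monomial, and it satisfies
\[
e\,x_n=x_{n+1}+x_{n-1},\qquad\{e,x_n\}=-\tfrac12e\,x_n+x_{n+1},\qquad x_{-3}\,x_0=e+x_{-2}\,x_{-1}.
\]
The roles of $L$, $V$ and $E$ are played by $x_{-3}$, $x_0$ and $e$. We have $\beta=-\frac12$ and $Q_{2,n}=1$, so $r=2$ and $z=1$, in agreement with $1+r\beta=0$. The sequence $x_0,x_1,x_2,\dots$ never arrives at $x_{-3}$. It is the backward continuation that produces $x_{-1}$, which differs from $x_{-3}$ by the shift of the cluster category.
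\end{ex}

\begin{ex}
The bound on the multiplicities does not by itself force a module to be real. In type $A_3$, the simple module with highest monomial $Y_{1,4}Y_{2,1}Y_{2,7}Y_{3,4}$ has only simple Drinfeld roots, but it is not real \cite[\S13]{HL10}. Among the simple modules with at most double roots, Theorem~\ref{teo_intro} says that the failure of $L\otimes L$ to be simple is the only obstruction to being a cluster monomial.
\end{ex}

\begin{thebibliography}{99}

\bibitem{BC} M.~Brito and V.~Chari, \emph{Tensor products and $q$-characters of HL-modules and monoidal categorifications}, J. \'Ec. polytech. Math. \textbf{6} (2019).

\bibitem{Cao} P.~Cao, \emph{$F$-invariant in cluster algebras}, arXiv:2306.11438.

\bibitem{CGY} P.~Cao, Y.~Gyoda and T.~Yurikusa, \emph{Bongartz completion via $c$-vectors}, Int. Math. Res. Not. (2023), arXiv:2106.11668.

\bibitem{CL} P.~Cao and F.~Li, \emph{The enough $g$-pairs property and denominator vectors of cluster algebras}, Math. Ann. \textbf{377} (2020).

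\bibitem{Contu} A.~Contu, \emph{Solution of a problem in monoidal categorification by additive categorification}, arXiv preprint, 2024.

\bibitem{DWZ} H.~Derksen, J.~Weyman and A.~Zelevinsky, \emph{Quivers with potentials and their representations II: applications to cluster algebras}, J. Amer. Math. Soc. \textbf{23} (2010).

\bibitem{DFK} P.~Di Francesco and R.~Kedem, \emph{$Q$-systems, heaps, paths and cluster positivity}, Comm. Math. Phys. \textbf{293} (2010).

\bibitem{DLL} B.~Duan, J.-R.~Li and Y.-F.~Luo, \emph{Cluster algebras and snake modules}, J. Algebra \textbf{519} (2019).

\bibitem{FG} L.~Faybusovich and M.~Gekhtman, \emph{Poisson brackets on rational functions and multi-Hamiltonian structure for integrable lattices}, Phys. Lett. A \textbf{272} (2000).

\bibitem{FZ4} S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras IV: coefficients}, Compos. Math. \textbf{143} (2007).

\bibitem{GSV} M.~Gekhtman, M.~Shapiro and A.~Vainshtein, \emph{Generalized B\"acklund--Darboux transformations for Coxeter--Toda flows from a cluster algebra perspective}, Acta Math. \textbf{206} (2011).

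\bibitem{HL10} D.~Hernandez and B.~Leclerc, \emph{Cluster algebras and quantum affine algebras}, Duke Math. J. \textbf{154} (2010).

\bibitem{HL16} D.~Hernandez and B.~Leclerc, \emph{A cluster algebra approach to $q$-characters of Kirillov--Reshetikhin modules}, J. Eur. Math. Soc. \textbf{18} (2016).

\bibitem{HL21} D.~Hernandez and B.~Leclerc, \emph{Quantum affine algebras and cluster algebras}, arXiv:1902.01432.

\bibitem{KKKO15} S.-J.~Kang, M.~Kashiwara, M.~Kim and S.-j.~Oh, \emph{Simplicity of heads and socles of tensor products}, Compos. Math. \textbf{151} (2015).

\bibitem{KK} M.~Kashiwara and M.~Kim, \emph{Laurent phenomenon and simple modules of quiver Hecke algebras}, Compos. Math. \textbf{155} (2019).

\bibitem{KKOP1} M.~Kashiwara, M.~Kim, S.-j.~Oh and E.~Park, \emph{Monoidal categorification and quantum affine algebras}, Compos. Math. \textbf{156} (2020).

\bibitem{KKOP2} M.~Kashiwara, M.~Kim, S.-j.~Oh and E.~Park, \emph{Monoidal categorification and quantum affine algebras II}, Invent. Math. \textbf{236} (2024).

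\bibitem{KKOPpbw} M.~Kashiwara, M.~Kim, S.-j.~Oh and E.~Park, \emph{PBW theory for quantum affine algebras}, J. Eur. Math. Soc. \textbf{26} (2024), arXiv:2011.14253.

\bibitem{Ked} R.~Kedem, \emph{$Q$-systems as cluster algebras}, J. Phys. A \textbf{41} (2008).

\bibitem{LM} E.~Lapid and A.~M\'inguez, \emph{Geometric conditions for $\square$-irreducibility of certain representations of the general linear group over a non-archimedean local field}, Adv. Math. \textbf{339} (2018).

\bibitem{Nak} H.~Nakajima, \emph{Quiver varieties and cluster algebras}, Kyoto J. Math. \textbf{51} (2011).

\bibitem{Qin} F.~Qin, \emph{Triangular bases in quantum cluster algebras and monoidal categorification conjectures}, Duke Math. J. \textbf{166} (2017).

\bibitem{Sak} H.~Sakamoto, \emph{Monoidal analog of cluster-tilting theory and monoidal reachability of acyclic cluster algebras}, arXiv:2611.34918.

\end{thebibliography}

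\end{document}
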